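\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ex}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Fock}{\mathfrak F}
\newcommand{\ev}{\mathrm e}
\newcommand{\bb}{\mathbf b}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

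\begin{document}

\title[Analyticity of diffusion matrices in the density]{Analyticity in the Density for the Diffusion Matrices of Interacting Brownian Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bulk diffusion matrix of non-gradient interacting Brownian particles in Poisson equilibrium is a real-analytic function of the density on $[0,\infty)$. This holds in every dimension and for every measurable, uniformly elliptic diffusivity of finite range. In particular, the low-density expansion converges. The matrix was previously known to be infinitely differentiable. We obtain the same conclusion for the self-diffusion matrix, and for the homogenized matrix of a medium of Brownian inclusions. The proofs rest on a bound for multi-time moments of a Poisson process of trajectories at complex intensity, which we derive from a multiscale polymer expansion on Fock space.
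\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the transport coefficients of a continuum particle system depend on its density.

The particles diffuse in $\R^d$, and the diffusivity of each one is a function of the configuration around it. The dynamics are reversible for the Poisson process of every intensity $\rho$. Two matrices describe the motion on large scales. The bulk diffusion matrix $\bar a(\rho)$ governs the spreading of density perturbations, and the self-diffusion matrix $\bar a_{\rm self}(\rho)$ governs the displacement of a tagged particle. The model is of non-gradient type, so both are given by infinite-dimensional variational problems.

Giunti, Gu and Mourrat \cite{GGM} developed the homogenization theory of this model, and Giunti, Gu, Mourrat and Nitzschner \cite{GGMN} proved that $\bar a$ is infinitely differentiable, with formulas for all its derivatives. Their result leaves open whether the resulting Taylor series converges to $\bar a$. To our knowledge, no proof of this has appeared, even near $\rho=0$.

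We show that it does. Both $\bar a$ and $\bar a_{\rm self}$ extend holomorphically to a complex neighborhood of $[0,\infty)$, which depends only on the dimension and the ellipticity constant. So does the homogenized matrix of a parabolic equation whose coefficient is a local function of independent Brownian particles. This last case includes the dynamic Boolean model of \cite{BMW}.

The starting point is the Neumann series in the contrast of the coefficient, which is classical in homogenization \cite{GP}. At real densities its $m$-th term is at most $\beta^m$, with $\beta<1$. By complex interpolation, it is enough to bound this term by $C^m$ at complex densities, however large $C$ may be. There are two obstacles. The term is a singular integral, so we cannot take absolute values inside it. Also, a ball can hold arbitrarily many particles, so a complex change of intensity is an unbounded operation even locally.

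We handle the singular integral using only its $L^2$ bound, which survives when the coefficient is operator-valued. This leaves us free to change the state of the surrounding particles on Fock space. We use this freedom to create the complex density only near the $m$ space-time points at which the coefficient is evaluated. Since particles are conserved, the added mass must be taken from somewhere else, and a multiscale construction does this at a cost linear in $m$.

Several ingredients are borrowed. As in \cite{BMW,OBA}, we treat the moving particles as one Poisson process marked by trajectories. The use of Fock space for classical particles goes back at least to Doi \cite{Doi}. Our polymers, and the way we count them, follow the multiscale contours of Fr\"ohlich and Spencer \cite{FS}. The main estimate can be read as a bound on a multilinear Schur multiplier (see \cite{JTT}). Its proof converts a bound on the number of local observations into a bound on the degree of a polynomial, as in the polynomial method of \cite{BBCMW}.

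We end with some related models. On the lattice, smoothness in the density was proved by Landim, Olla and Varadhan \cite{LOV} for self-diffusion in the exclusion process, and by Bernardin \cite{Ber} for bulk diffusion. For elliptic equations with immobile inclusions, Duerinckx and Gloria proved analyticity when the number of inclusions per unit volume is bounded \cite{DG1}, and Gevrey regularity when the inclusions are Poisson \cite{DG2}. As explained in \cite{GGMN}, the particle system does not reduce to that setting.

Section~\ref{sec:results} defines the three matrices and states the results. Section~\ref{sec:prelim} introduces the Fock space representation and the polymers. The proofs are in Section~\ref{sec:proofs}.

\section{Notation and main results}\label{sec:results}

Fix $d\ge1$. A configuration is a locally finite sum of Dirac masses. Let $a_\circ$ be a measurable map from configurations on $\R^d$ to symmetric $d\times d$ matrices, and put $a(\mu,x):=a_\circ(\mu(x+\cdot))$. Write $B(x)$ for the Euclidean ball of radius $1/2$ around $x$. We make the same assumptions as \cite{GGMN}.

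\begin{assumption}[Ellipticity]
There is $\Lambda>1$ such that $I\le a_\circ\le\Lambda I$.
\end{assumption}

\begin{assumption}[Finite range]
The matrix $a_\circ(\mu)$ depends only on the restriction of $\mu$ to $B(0)$.
\end{assumption}

Any other finite range reduces to this one by scaling. No continuity is assumed.

\begin{example}
If $a_\circ(\mu)=(1+\ind\{\mu(B(0))=1\})I$, then a particle diffuses twice as fast when it has no neighbor, as in \cite{GGM}. If $a_\circ(\mu)=(1+\ind\{\mu(B(0))\ge1\})I$, then $a(\mu,\cdot)$ is a two-phase conductivity on a Boolean model.
\end{example}

Under $\ex_\rho$, let $\mu$ be a Poisson process of intensity $\rho>0$. For a function $f$ of the configuration and a point $x$ of $\mu$, let $\nabla f(\mu,x)$ be the gradient of $f$ in the position of that point. For an open cube $U$, define symmetric matrices $\bar a(U,\rho)$ and $\bar a_*(U,\rho)$ by
\begin{align}
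p\cdot\bar a(U,\rho)p&:=\inf_{f\in\mathcal H^1_0(U)}\frac1{\rho|U|}\ex_\rho\int_U(p+\nabla f)\cdot a(p+\nabla f)\,d\mu,\label{eq:dir}\\
p\cdot\bar a_*(U,\rho)^{-1}p&:=\sup_{f\in\mathcal H^1(U)}\frac1{\rho|U|}\ex_\rho\int_U(2p\cdot\nabla f-\nabla f\cdot a\nabla f)\,d\mu.\label{eq:neu}
\end{align}
Here $\mathcal H^1(U)$ is the completion of the functions that are smooth in the particles of $U$, under the squared norm $\ex_\rho[f^2+\int_U|\nabla f|^2d\mu]$. The subspace $\mathcal H^1_0(U)$ is the closure of the smooth functions that depend only on a compact subset of $U$. Let $\square_l:=(-3^l/2,3^l/2)^d$. It is proved in \cite{GGM}, see also \cite[Section 2]{GGMN}, that the two limits
\begin{equation}\label{eq:GGM}
\bar a(\rho):=\lim_{l\to\infty}\bar a(\square_l,\rho)=\lim_{l\to\infty}\bar a_*(\square_l,\rho)
\end{equation}
exist and agree. This is the \emph{bulk diffusion matrix}.

The \emph{self-diffusion matrix} is the symmetric matrix given by the usual variational formula for the environment seen from a tagged particle (cf.\ \cite{Spohn}). With $\nabla_0f:=-\int\nabla f\,d\mu$, it reads
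\begin{equation}\label{eq:self}
\begin{split}
p\cdot\bar a_{\rm self}(\rho)p:=\inf_f\ex_\rho\Big[&(p+\nabla_0f)\cdot a(\mu+\delta_0,0)(p+\nabla_0f)\\
&+\int\nabla f(\mu,x)\cdot a(\mu+\delta_0,x)\nabla f(\mu,x)\,\mu(dx)\Big].
\end{split}
\end{equation}
We take the infimum over finite sums of $U$-statistics with smooth, compactly supported kernels.

For the third matrix, let $(\eta_t)_{t\in\R}$ be the stationary Poisson system of independent Brownian particles with intensity $\rho$. Throughout, Brownian motion has generator $\Delta$, semigroup $P_t$ and transition density $\mathsf p_t$. Fix $\vartheta>0$, which sets the relative speed of the diffusion and the medium, and put $A(t,x):=\vartheta a(\eta_t,x)$. The \emph{homogenized matrix} of $\partial_t-\nabla\cdot A\nabla$ is
\begin{equation}\label{eq:dyn}
\bar a_{\rm dyn}(\rho)p:=\lim_{\lambda\downarrow0}\ex_\rho[A(p+\nabla\phi_\lambda)],\qquad(\lambda+\partial_t)\phi_\lambda=\nabla\cdot A(p+\nabla\phi_\lambda),
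\end{equation}
where $\phi_\lambda$ is the space-time stationary solution of finite energy.

\begin{theorem}[Bulk diffusion]\label{thm:bulk}
There is an open set $\mathcal O\subset\C$, containing $[0,\infty)$ and depending only on $d$ and $\Lambda$, to which $\bar a$ extends holomorphically.
\end{theorem}

\begin{theorem}[Self-diffusion]\label{thm:self}
The matrix $\bar a_{\rm self}$ extends holomorphically to $\mathcal O$.
\end{theorem}

\begin{theorem}[Dynamic medium]\label{thm:dyn}
For every $\vartheta>0$, the matrix $\bar a_{\rm dyn}$ extends holomorphically to $\mathcal O$.
\end{theorem}

\begin{remark}
The proof bounds the extensions locally, uniformly in $a_\circ$. Thus for each $R$ there is $C=C(d,\Lambda,R)$ such that $|\partial_\rho^k\bar a(\rho)|\le C^{k+1}k!$ for all $k$ and all $\rho\in(0,R]$. Since $0\in\mathcal O$, the expansion in powers of the density has a positive radius of convergence. Its coefficients therefore determine $\bar a$ at every density.
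\end{remark}

We do not claim that $\mathcal O$ contains a strip of fixed width. The argument uses both uniform ellipticity and the Poisson equilibrium, so it does not cover hard spheres or other Gibbs measures.

\section{Preliminaries}\label{sec:prelim}

Fix integers $m\ge1$ and $L\ge10$, and a time $T>0$. We work on the torus $\T:=(\R/L\Z)^d$. Constants $C,C_0,C_1,\dots$ depend only on $d$. Inner products are linear in the second argument.

\subsection{The marked process at complex intensity}

Let $\mathsf W$ be the measure on Brownian paths in $\T$ whose initial distribution is Lebesgue measure. A Poisson process with intensity $\rho\mathsf W$ describes independent particles at density $\rho$. For a bounded function $F$ of the evolving configuration, and $z\in\C$, set
\begin{equation}\label{eq:Ez}
\ex_z[F]:=e^{-zL^d}\sum_{n\ge0}\frac{z^n}{n!}\int F\Big(\Big(\sum_{i\le n}\delta_{X^i_t}\Big)_{t}\Big)\mathsf W^{\otimes n}(dX).
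\end{equation}
This is an entire function of $z$, and it is the Poisson expectation when $z\ge0$.

A \emph{query} is a list $q=(t_j,x_j,f_j)_{j=1}^m$, where $0\le t_1\le\dots\le t_m\le T$, $x_j\in\T$, and $f_j$ is a measurable function of the configuration in $B(x_j)$ with $|f_j|\le1$. We write
\[
\ex_z[q]:=\ex_z\Big[\prod_{j=1}^mf_j(\eta_{t_j})\Big].
\]
A measure on queries means a measure on a parameter space on which $t_j$, $x_j$ and $f_j(\eta)$ are measurable, the last jointly with $\eta$.

We recall some facts about the symmetric Fock space $\Fock(H)$ of a Hilbert space $H$; see \cite{Par}. The exponential vectors $\ev(h)$ span a dense subspace and satisfy $\ip{\ev(h')}{\ev(h)}=e^{\ip{h'}h}$. There is a unitary identification $\Fock(H_1\oplus H_2)=\Fock(H_1)\otimes\Fock(H_2)$, under which $\ev(h_1\oplus h_2)=\ev(h_1)\otimes\ev(h_2)$. A bounded function $f$ of the configuration acts by multiplication on $\Fock(L^2(\T))=\bigoplus_nL^2_{\rm sym}(\T^n)$.

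A \emph{dilation} is a separable Hilbert space $H$ with isometries $J_t:L^2(\T)\to H$ such that $J_t^*J_s=P_{|t-s|}$. Splitting $H$ into the range of $J_t$ and its complement, we let $\pi_t(f)$ be multiplication by $f$ on the first factor of $\Fock(H)$ and the identity on the second. Put
\[
\pi(q):=\pi_{t_m}(f_m)\cdots\pi_{t_1}(f_1).
\]

\begin{lemma}\label{lem:wick}
For $h,h'\in H$, the ratio
\begin{equation}\label{eq:wick}
\ip{\ev(h')}{\pi(q)\ev(h)}\big/\ip{\ev(h')}{\ev(h)}
\end{equation}
is determined by $q$ and the restrictions of $J_{t_j}^*h$ and $J_{t_j}^*h'$ to $B(x_j)$, $j\le m$. It does not otherwise depend on the dilation. If $J_{t_j}^*h=\overline{J_{t_j}^*h'}=\alpha$ on $B(x_j)$ for all $j$, where $\alpha\in\C$, then it equals $\ex_{\alpha^2}[q]$.
\end{lemma}

\begin{proof}
Suppose first that $f_j(\eta)=\prod_{x\in\eta}(1+g_j(x))$, where $-1\le g_j\le0$ and $g_j$ vanishes outside $B(x_j)$. Then $\pi_{t_j}(f_j)\ev(h)=\ev(h+J_{t_j}g_jJ_{t_j}^*h)$. Hence \eqref{eq:wick} is the exponential of
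\[
\sum_{l\ge1}\ \sum_{j_1<\dots<j_l}\big\langle J_{t_{j_l}}^*h',\ g_{j_l}P_{t_{j_l}-t_{j_{l-1}}}g_{j_{l-1}}\cdots P_{t_{j_2}-t_{j_1}}g_{j_1}J_{t_{j_1}}^*h\big\rangle .
\]
This involves only the stated restrictions. In the constant case it equals $\alpha^2\int[\prod_j(1+g_j(X_{t_j}))-1]\,\mathsf W(dX)$, whose exponential is $\ex_{\alpha^2}[q]$ by \eqref{eq:Ez}. The general case follows from the monotone class theorem, applied to each $f_j$ in turn.
\end{proof}

The same computation with $m=1$ shows that $\pi_t(f)$ depends measurably on $t$ and on any parameter in $f$.

\begin{definition}
A finite complex measure $K$ on queries is \emph{contractive} if
\[
\Big|\int\ind\{(t_j,x_j)\in G\text{ for all }j\}\,\ip\Psi{\pi(q)\Psi}\,K(dq)\Big|\le1
\]
for every dilation, every unit vector $\Psi\in\Fock(H)$ and every Borel set $G\subset\R\times\T$.
\end{definition}

The examples we need arise as follows. Give $[0,T]\times\T^n$ its uniform probability measure. Let $\cT$ be a contraction on $L^2([0,T]\times\T^n;\C^{dn})$, given by convolution with an integrable matrix kernel that vanishes at negative times. For $\xi\in\T^n$, let $\bb(\xi,\eta)$ be block diagonal, with $n$ measurable $d\times d$ blocks of norm at most $1$. Assume that the $i$-th block depends on $\eta$ only through $B(\xi^i)$. Given a trajectory $(\eta_t)$, we also write $\bb$ for multiplication by $\bb(\xi,\eta_t)$.

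\begin{lemma}\label{lem:chain}
For unit vectors $e,e'\in\C^{dn}$, viewed as constant functions, there is a contractive $K$ such that, for every trajectory,
\[
\ip{e'}{\bb(\cT\bb)^{m-1}e}=\int\prod_jf_j(\eta_{t_j})\,K(dq).
\]
\end{lemma}

\begin{proof}
Write out the left side as an integral over $(t_j,\xi_j)_{j\le m}$ and a sum over block labels $i_j$ and matrix indices. The times are ordered. Take $x_j=\xi_j^{i_j}$, and let $f_j$ be the corresponding entry of $\bb(\xi_j,\cdot)$. This defines $K$.

Now replace each entry $f$ of the $i$-th block at $(t,\xi)$ by the operator $\ind_G(t,\xi^i)\pi_t(f)$. The result is a contraction $\widehat\bb$ on $L^2([0,T]\times\T^n;\C^{dn}\otimes\Fock(H))$, since at each $(t,\xi)$ it is unitarily equivalent to multiplication by a matrix function of norm at most $1$. The integral in the definition equals $\ip{e'\otimes\Psi}{\widehat\bb((\cT\otimes I)\widehat\bb)^{m-1}(e\otimes\Psi)}$, which has modulus at most $1$.
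\end{proof}

\subsection{Polymers and a counting lemma}

On space-time we use the metric induced by $|(t,x)|:=\max(|t|^{1/2},|x|_\infty)$, and write $Q(y,r)$ for its closed balls. A \emph{site} is an integer point of $[0,T]\times\T$. Let $\Theta\ge200$ be a constant depending only on $d$, to be fixed in the proof of Lemma~\ref{lem:fields}, and define
\[
r_k:=\Theta^{(k+1)^2},\qquad R_k:=\Theta^{(k+1)(k+2)}.
\]
Thus $r_k/R_{k-1}=R_k/r_k=\Theta^{k+1}$. From now on $L\ge L_0(m):=10R_{\lfloor\log_2m\rfloor}$.

The \emph{level} of a nonempty set $\gamma$ of sites is $\ell(\gamma):=\lfloor\log_2|\gamma|\rfloor$. Two sets are \emph{close} if
\[
\dist(\gamma,\gamma')\le R_{\min(\ell(\gamma),\ell(\gamma'))}.
\]
\emph{Polymers} are defined recursively: a single site is a polymer, and so is the union of two disjoint close polymers. Let $\cP$ be the finite set of polymers with at most $m$ sites. A family of polymers is \emph{separated} if no two of its members are close.

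\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(i)] Every set of sites has exactly one partition into a separated family of polymers.
\item[(ii)] A polymer of level $k$ has diameter at most $r_k/100$.
\item[(iii)] At most $e^{Cn}$ polymers of size $n$ contain a given site.
\end{enumerate}
\end{lemma}

\begin{proof}
For existence in (i), start from single sites and merge close pairs for as long as possible. For uniqueness, note that enlarging two close sets keeps them close. By induction on its construction, any polymer inside the given set therefore lies in one member of any separated partition. Two such partitions thus refine each other.

Build a spanning tree of a polymer of size $n$ by adding, at each merger, a shortest edge between the two parts. Label this edge by the smaller of their levels. An edge with label $j$ has length at most $R_j$. The number of edges with label at least $j$ is at most $(n2^{-j}-1)_+$. This follows by induction, since a merger adds such an edge only if both parts have at least $2^j$ sites. A polymer of level $k$ therefore has no label $\ge k$, and its diameter is at most $2^{k+1}R_{k-1}\le r_k/100$. This is (ii).

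The displacements $y_1,\dots,y_{n-1}$ along the edges satisfy
\[
\sum_i\log(1+|y_i|)\le n\sum_{j\ge0}2^{-j}\log(1+R_j)\le Cn.
\]
Since $\sum_{y\in\Z^{1+d}}(1+|y|)^{-d-3}<\infty$, the number of such sequences is at most exponential in $n$. There are at most $4^n$ rooted plane trees with $n$ vertices, and (iii) follows.
\end{proof}

We shall also use Bernstein's lemma \cite[Section 5.5]{Ran}. If a polynomial $P$ of degree at most $D$ satisfies $|P|\le1$ on $[0,1]$, then for all $v\in\C$,
\begin{equation}\label{eq:bern}
|P(v)|\le\big(\sqrt{|v|}+\sqrt{1+|v|}\big)^{2D}\le\min\big\{e^{2D\sqrt{|v|}},\ (4+4|v|)^D\big\}.
\end{equation}
For a polynomial bounded by $1$ on a unit cube, we apply this in each variable and multiply the bounds.

\section{Proofs}\label{sec:proofs}

\subsection{The main estimates}

All three theorems come from the following bound. It is uniform in $L$, in $T$, and in the total variation of $K$.

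\begin{proposition}\label{prop:mult}
If $L\ge L_0(m)$ and $K$ is contractive, then
\[
\Big|\int\ex_z[q]\,K(dq)\Big|\le e^{C_0(1+|z|)m}\qquad\text{for all }z\in\C.
\]
\end{proposition}

Its proof uses the dilation
\begin{equation}\label{eq:dil}
H:=\C\oplus L^2(\R\times\T;\C^d),\qquad J_tf:=\Big(L^{-d/2}\int f,\ \ \sqrt2\,\ind\{s<t\}\nabla P_{t-s}f(x)\Big).
\end{equation}
To check that this is a dilation, integrate $\partial_s\ip{P_{t-s}f}{P_{t'-s}f'}=2\ip{\nabla P_{t-s}f}{\nabla P_{t'-s}f'}$ over $s<\min(t,t')$.

The next lemma raises the density near a separated family at a cost proportional to its number of sites. Fix a root $o_\gamma\in\gamma$ for every polymer.

\begin{lemma}\label{lem:fields}
To every separated family $\Gamma\subset\cP$ we can assign vectors $h_\gamma\in H$, $\gamma\in\Gamma$, such that the functions $\chi_\gamma(t,\cdot):=J_t^*h_\gamma$ are real and the following hold.
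\begin{enumerate}
\item[(i)] $\sum_\gamma\chi_\gamma=1$ on $Q(y,2)$, for every site $y\in\bigcup\Gamma$.
\item[(ii)] $\|\sum_\gamma c_\gamma h_\gamma\|^2\le C_1\sum_\gamma|c_\gamma|^2|\gamma|$ for all complex numbers $c_\gamma$.
\item[(iii)] For every site $y$, the set of pairs $(\gamma,\chi_\gamma)$ with $\chi_\gamma\not\equiv0$ on $Q(y,2)$ is determined by the subfamily $\{\gamma\in\Gamma:\dist(o_\gamma,y)\le2r_{\ell(\gamma)}\}$, and only involves members of that subfamily.
\end{enumerate}
\end{lemma}

To state what the proposition gives for the diffusion matrices, put
\[
c:=\frac{1+\Lambda}2,\qquad b:=I-\frac ac,\qquad\beta:=\frac{\Lambda-1}{\Lambda+1},
\]
so that $\|b\|\le\beta<1$. Let $\cE_m(C)$ be the class of functions on $(0,\infty)$ that have an entire extension bounded by $e^{C(1+|z|)m}$. By Montel's theorem, this class is closed under pointwise limits of sequences, and every sequence in it has a pointwise convergent subsequence.

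\begin{lemma}\label{lem:series}
Let $p\in\R^d$ be a unit vector. Each of $p\cdot\bar a(\rho)p$ and $p\cdot\bar a_{\rm self}(\rho)p$ has the form $c(1-\sum_{m\ge1}S_m(\rho))$, where
\begin{equation}\label{eq:Sm}
S_m\in\cE_m(C_3)\qquad\text{and}\qquad|S_m(\rho)|\le\beta^m\quad\text{for all }\rho>0.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:seriesdyn}
For unit vectors $p,p'\in\R^d$, we have $p'\cdot\bar a_{\rm dyn}(\rho)p=\vartheta c(p'\cdot p-\sum_{m\ge1}S_m(\rho))$, with functions $S_m$ satisfying \eqref{eq:Sm}.
\end{lemma}

We prove Lemma~\ref{lem:fields} in Section~\ref{sec:fields}, Proposition~\ref{prop:mult} in Section~\ref{sec:mult}, and the last two lemmas in Section~\ref{sec:series}.

\subsection{Local changes of density}\label{sec:fields}

We begin with a single set in the whole space. The function $u$ below is, up to smoothing, the density of the Brownian paths that visit a neighborhood of $\gamma$ in the past or the future. In this subsection $\|\cdot\|$ is the space-time $L^2$ norm, and the constants $C$ do not depend on $\Theta$.

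\begin{lemma}\label{lem:one}
Let $\gamma\subset\Z^{1+d}$ have $n$ points, and put $D(y):=\dist(y,\gamma)$. There are a smooth function $u:\R^{1+d}\to[0,1]$, a smooth vector field $W$, and a function $g_0$ such that, with $g:=|W|+|\nabla u|$,
\begin{equation}\label{eq:u1}
\partial_tu=\nabla\cdot W,\qquad u=1\text{ on }\{D\le2\},\qquad\sup_t\int u\,dx+\|g\|^2+\|g_0\|^2\le Cn.
\end{equation}
Moreover, at every point $y$ with $D=D(y)\ge20$,
\begin{gather}
u+Dg+D^2|\partial_tu|\le C\min(1,nD^{-d}),\label{eq:u2}\\
g(y)^2\le C\varrho^{-d-2}\int_{Q(y,\varrho)}g_0^2\qquad\text{for }10\le\varrho\le D/2.\label{eq:u3}
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth $V\ge0$ with $\{V>0\}=\{D<4\}$. With $X$ a Brownian motion started at the origin, set
\[
\varphi^\pm_\lambda(t,x):=\ex\exp\Big(-\lambda\int_0^\infty V(t\mp s,x+X_s)\,ds\Big).
\]
Then $\pm\partial_t\varphi_\lambda^\pm=\Delta\varphi^\pm_\lambda-\lambda V\varphi^\pm_\lambda$, and so
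\begin{equation}\label{eq:cons}
\partial_t(1-\varphi_\lambda^+\varphi_\lambda^-)=\nabla\cdot(\varphi_\lambda^+\nabla\varphi_\lambda^--\varphi_\lambda^-\nabla\varphi_\lambda^+).
\end{equation}
Put $\mathsf p_s=0$ for $s\le0$. The function $\Sigma(t,x):=\sum_{(t',x')\in\gamma}\mathsf p_{t-t'+17}(x-x')$ is a nonnegative supersolution of the heat equation, and it is at least $1/C$ on $\{D\le4\}$. Stopping the path $(t-s,x+X_s)$ when it hits this set gives $f:=1-\varphi^+_\lambda\le C\Sigma$. Hence $\int f\,dx\le Cn$, and $f\le CnD^{-d}$ where $D\ge10$.

Integrating the equation $\partial_tf-\Delta f=\lambda V\varphi^+_\lambda$ gives $\iint\lambda V\varphi_\lambda^+\le Cn$. Testing it against $f\le1$ then gives $\|\nabla\varphi_\lambda^+\|^2\le Cn$. The same bounds hold for $\varphi^-_\lambda$.

As $\lambda\to\infty$, the functions $\varphi_\lambda^\pm$ decrease to limits $\varphi^\pm$, and their gradients converge weakly in $L^2$. So \eqref{eq:cons} and all the bounds pass to the limit. The limits vanish on $\{D<4\}$, and they solve the forward and backward heat equations on $\{D>4\}$.

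Let $u$ and $W$ be the convolutions of $1-\varphi^+\varphi^-$ and $\varphi^+\nabla\varphi^--\varphi^-\nabla\varphi^+$ with a smooth probability density on $Q(0,1)$. Put $g_0:=|\nabla\varphi^+|+|\nabla\varphi^-|$. This gives \eqref{eq:u1}. Interior derivative estimates for $1-\varphi^\pm$ on $Q(y,D/2)$ give \eqref{eq:u2}. The interior $L^2$ to $L^\infty$ estimate for $\nabla\varphi^\pm$ gives \eqref{eq:u3}.
\end{proof}

The idea is now to cut off $u$ at distance $r_k$ from a polymer of level $k$, and to subtract its mass at that distance. We treat the largest polymers first. Each smaller polymer then corrects whatever the larger ones have left at its location.

\begin{proof}[Proof of Lemma~\ref{lem:fields}]
For $\gamma\in\Gamma$ of level $k$, put $Q_\gamma:=Q(o_\gamma,r_k)$ and $n:=|\gamma|<2^{k+1}$. Roots of the same level $k$ are more than $R_k$ apart, so their boxes are disjoint. Also, $Q_\gamma$ is at distance at least $R_k/2$ from every other member of $\Gamma$ of level at least $k$. Since $L\ge L_0(m)$, we may identify $Q(o_\gamma,2R_k)$ with a box in $\R^{1+d}$, and use there the functions $u,W,g,g_0$ of Lemma~\ref{lem:one}. Their dependence on $\gamma$ is suppressed.

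\smallskip\noindent\emph{Step 1: construction.}
Choose a smooth cutoff $0\le\zeta\le1$, supported inside $Q_\gamma$ and equal to $1$ on $Q(o_\gamma,r_k/2)$, with $r_k|\nabla\zeta|+r_k^2|\partial_t\zeta|\le C$. Choose a smooth probability density $\kappa(x)$, supported at spatial distance between $r_k/2$ and $r_k$ from $o_\gamma$, with $\kappa+r_k|\nabla\kappa|\le Cr_k^{-d}$. These choices depend only on $\gamma$.

Let $\delta_k\equiv1$ for $k>\log_2m$. Going down in $k$, define, for $\gamma$ of level $k$,
\[
M(t):=\int\delta_{k+1}\zeta u\,dx,\qquad\chi_\gamma:=\delta_{k+1}\zeta u-M\kappa,\qquad\delta_k:=\delta_{k+1}-\sum_{\ell(\gamma)=k}\chi_\gamma .
\]
Each $\chi_\gamma$ is smooth and supported in $Q_\gamma$. Outside the other boxes of level $k$,
\begin{equation}\label{eq:rec}
\delta_k=\delta_{k+1}(1-\zeta u)+M\kappa.
\end{equation}
It follows that $\delta_k\ge0$ and $\sup\delta_k\le(1+C2^kr_k^{-d})\sup\delta_{k+1}$. For large $\Theta$ we get $0\le\delta_k\le2$ and $0\le M\le Cn$.

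By \eqref{eq:rec} and Lemma~\ref{lem:count}(ii), $\delta_k=0$ within distance $2$ of $\gamma$. Boxes of lower level do not reach this set. Since $\sum\chi_\gamma=1-\delta_0$, this proves (i).

The function $\chi_\gamma$ is determined by $\gamma$ and by the $\chi_{\gamma'}$ of higher level whose boxes meet $Q_\gamma$. If $Q_\gamma$ meets $Q(y,2)$, then $\gamma$ is in the subfamily in (iii). If a member of that subfamily has level $j$ and its box meets $Q_{\gamma'}$, where $\ell(\gamma')=k>j$, then $\dist(o_{\gamma'},y)\le r_k+3r_j\le2r_k$. So $\gamma'$ is in the subfamily too. This proves (iii).

\smallskip\noindent\emph{Step 2: $\delta_{k+1}$ is almost constant on boxes of level $k$.}
For a box $Q$, write
\[
[f]_Q:=\sup_Q|\nabla f|+\Big(\int\sup_{x:(t,x)\in Q}|\partial_tf(t,x)|^2\,dt\Big)^{1/2},
\]
where the integral is over the time range of $Q$. We claim that, if $\Theta$ is large enough,
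\begin{equation}\label{eq:flat}
[\delta_{k+1}]_{Q_\gamma}\le2^{-k}/r_k\qquad\text{whenever }\ell(\gamma)=k.
\end{equation}

First we record a consequence. Put $w:=\delta_{k+1}\zeta$ and $\Xi:=u\,\partial_tw-W\cdot\nabla w$, so that
\begin{equation}\label{eq:Xi}
\partial_t(wu)=\nabla\cdot(wW)+\Xi,\qquad M'(t)=\int\Xi\,dx.
\end{equation}
If \eqref{eq:flat} holds for $\gamma$, then
\begin{equation}\label{eq:err}
r_k\|\Xi\|+\|u\nabla w\|+\|M\nabla\kappa\|\le Cr_k\sqrt n\,[\delta_{k+1}]_{Q_\gamma}+Cnr_k^{-d/2}\le C2^{-k}\sqrt n.
\end{equation}
Here the terms in which $\delta_{k+1}$ is differentiated are bounded by \eqref{eq:u1}, using $u^2\le u$. The terms in which $\zeta$ is differentiated live where $D\ge r_k/4$, and are bounded by \eqref{eq:u2} and $|Q_\gamma|\le Cr_k^{d+2}$. Since $\|M'\|_{L^2(\R)}\le Cr_k^{d/2}\|\Xi\|$ and $n\le r_k$, we also get $[M\kappa]_Q\le C/r_k$ for every box $Q$.

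We prove \eqref{eq:flat} by downward induction. Let $Q$ be the box of a polymer of level $j$, and assume the claim at all higher levels. For each $k>j$, at most one box of level $k$ meets $Q$. Let $D_k\ge R_j/2$ be the distance from $Q$ to the corresponding polymer, with $D_k=\infty$ if there is none. By \eqref{eq:u2}, this polymer satisfies $[\zeta u]_Q\le C(D_k^{-1}+r_k^{-1})$. By \eqref{eq:rec},
\[
[\delta_k]_Q\le[\delta_{k+1}]_Q+2[\zeta u]_Q+[M\kappa]_Q\le[\delta_{k+1}]_Q+C(D_k^{-1}+r_k^{-1}).
\]
For $j<k<k'$, separation gives $D_k+D_{k'}\ge R_k-2r_j\ge2R_k/3$. List the levels with $D_k<R_k/3$ as $k_1<k_2<\cdots$. Then $D_{k_1}\ge R_j/2$ and $D_{k_{i+1}}\ge R_{k_i}/3$. Consequently
\[
\sum_{k>j}D_k^{-1}\le2R_j^{-1}+6\sum_{k>j}R_k^{-1},\qquad\text{and so}\qquad[\delta_{j+1}]_Q\le\frac C{R_j}=\frac{C\Theta^{-j-1}}{r_j}.
\]
This gives \eqref{eq:flat} at level $j$ when $\Theta$ is large. We now fix $\Theta$.

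\smallskip\noindent\emph{Step 3: the vectors $h_\gamma$.}
At each time, $\Xi-M'\kappa$ has integral zero on the spatial cube of $Q_\gamma$. Solve the Neumann problem on that cube with this Laplacian, and extend the gradient of the solution by zero. We obtain a field $W'$ supported in $Q_\gamma$ with $\nabla\cdot W'=\Xi-M'\kappa$ on $\T$. The Poincar\'e inequality gives $\|W'\|\le Cr_k\|\Xi\|$. By \eqref{eq:Xi}, $\partial_t\chi_\gamma=\nabla\cdot(wW+W')$. Define
\[
h_\gamma:=(0,A_\gamma),\qquad\sqrt2A_\gamma:=\nabla\chi_\gamma-wW-W'.
\]
For smooth $f$ we have $\partial_s\ip{P_{t-s}f}{\chi_\gamma(s)}=\sqrt2\ip{\nabla P_{t-s}f}{A_\gamma(s)}$. Integrating over $s<t$ and using \eqref{eq:dil} gives $J_t^*h_\gamma=\chi_\gamma(t)$. Furthermore,
\[
\sqrt2A_\gamma=w(\nabla u-W)+(u\nabla w-M\nabla\kappa-W').
\]
The first term is at most $2g\ind_{Q_\gamma}$ in modulus. By \eqref{eq:err}, the second has squared norm at most $C4^{-k}n$. In particular, $\|A_\gamma\|^2\le Cn$.

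\smallskip\noindent\emph{Step 4: almost orthogonality.}
Let $Z_j$ be the union of the boxes of level $j$, where $j<k=\ell(\gamma)$. On each such box $Q_{\gamma'}$ that meets $Q_\gamma$, apply \eqref{eq:u3} with $\varrho=R_j/4$. This gives
\[
\int_{Q_{\gamma'}}g^2\le C(r_j/R_j)^{d+2}\int_{Q(o_{\gamma'},R_j/2)}g_0^2 .
\]
The boxes on the right are disjoint. Together with Step 3, this yields
\begin{equation}\label{eq:sparse}
\int_{Z_j}|A_\gamma|^2\le C4^{-j}|\gamma|\qquad\text{for }j<\ell(\gamma).
\end{equation}
Put $\Upsilon_\gamma:=1+\sum_{j<\ell(\gamma)}2^{j+1}\ind_{Z_j}$. If a point lies in boxes of levels $k_1<k_2<\cdots$, then at that point
\[
\sum_\gamma\ind_{Q_\gamma}/\Upsilon_\gamma\le1+\sum_i2^{-k_i-1}\le2.
\]
The Cauchy--Schwarz inequality gives $|\sum c_\gamma A_\gamma|^2\le2\sum|c_\gamma|^2\Upsilon_\gamma|A_\gamma|^2$ pointwise. By \eqref{eq:sparse}, $\int\Upsilon_\gamma|A_\gamma|^2\le C|\gamma|$, and (ii) follows.
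\end{proof}

\subsection{The bound at complex intensity}\label{sec:mult}

Lemmas~\ref{lem:wick} and~\ref{lem:fields} express $\ex_z[q]$ through vectors that depend on $q$, whereas contractivity applies only to a vector chosen independently of $q$. We therefore place polymers at random, and keep a query only if they cover it. Polynomial extrapolation then removes the bias that this introduces.

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
For a query $q$, let $U=U(q)$ be the set of sites $(\lfloor t_j\rfloor,\lfloor x_j\rfloor)$. Then $|U|\le m$, and each $\{t_j\}\times B(x_j)$ lies within distance $2$ of its site.

\smallskip\noindent\emph{Step 1: a bounded polynomial.}
Let $\Gamma\subset\cP$ be any family. Let $\Gamma^*$ consist of those $\gamma\in\Gamma$ that are not close to any other member of $\Gamma$ of equal or higher level. Then $\Gamma^*$ is separated, and $\Gamma^*=\Gamma$ exactly when $\Gamma$ is separated. Apply Lemma~\ref{lem:fields} to $\Gamma^*$, and put $h_\gamma=0$ and $\chi_\gamma=0$ for $\gamma\in\Gamma\setminus\Gamma^*$.

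The map $\mathsf D:\C^\Gamma\to H$ sending the basis vector indexed by $\gamma$ to $h_\gamma/\sqrt{C_1|\gamma|}$ is a contraction. Hence $(\mathsf D,(I-\mathsf D^*\mathsf D)^{1/2})$ embeds $\C^\Gamma$ isometrically in $H_\Gamma:=H\oplus\C^\Gamma$. The space $H_\Gamma$ is again a dilation, with the same maps $J_t$. The embedding gives a factorization
\[
\Fock(H_\Gamma)=\Big(\bigotimes_{\gamma\in\Gamma}\Fock(\C)\Big)\otimes\Fock(H_\Gamma'),
\]
where $H'_\Gamma$ is the orthogonal complement of its range. For a family $\sigma=(\sigma_\gamma)_{\gamma\in\cP}$ of trace-class operators on $\Fock(\C)$, and $v\in\C$, define
\begin{align*}
\mathcal M_\Gamma(q,\sigma)&:=\tr\Big[\Big(\bigotimes_{\gamma\in\Gamma}\sigma_\gamma\otimes|\ev(0)\rangle\langle\ev(0)|\Big)\pi(q)\Big],\\
\mathcal M(q,\sigma)&:=\sum_{\Gamma\subset\cP}\ind\Big\{U\subset\bigcup\Gamma^*\Big\}\,\mathcal M_\Gamma(q,\sigma)\prod_{\gamma\notin\Gamma}(1-\tr\sigma_\gamma),\\
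\Phi(v,\sigma)&:=\int v^{|U|}\mathcal M(q,\sigma)\,K(dq).
\end{align*}
We claim that
\begin{equation}\label{eq:Phi}
|\Phi(v,\sigma)|\le1\qquad\text{if }v\in[0,1],\ \sigma_\gamma\ge0\text{ and }\tr\sigma_\gamma\le1\text{ for all }\gamma.
\end{equation}
To see this, include each $\gamma$ in $\Gamma$ independently with probability $\tr\sigma_\gamma$. Retain each site independently with probability $v$. Let $G$ be the set of points whose integer part is retained and belongs to $\bigcup\Gamma^*$. Given $\Gamma$, the tensor product above, normalized to have trace one, is an average of projections onto unit vectors $\Psi$. So $\Phi$ is an average of the integrals in the definition of contractivity.

\smallskip\noindent\emph{Step 2: its degree.}
Suppose that $\sigma_\gamma=|\ev(\alpha_\gamma)\rangle\langle\ev(\alpha_\gamma')|$ for each $\gamma$. Then $\mathcal M_\Gamma(q,\sigma)$ equals $\prod_{\gamma\in\Gamma}\tr\sigma_\gamma$ times the ratio \eqref{eq:wick}, for vectors $h,h'\in H_\Gamma$ with
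\begin{equation}\label{eq:shift}
J_t^*h=\sum_\gamma\frac{\alpha_\gamma\chi_\gamma(t)}{\sqrt{C_1|\gamma|}},\qquad J_t^*h'=\sum_\gamma\frac{\alpha'_\gamma\chi_\gamma(t)}{\sqrt{C_1|\gamma|}}.
\end{equation}

Call $\gamma\in\cP$ \emph{relevant} for $q$ if $\dist(\gamma,U)\le2R_{\ell(\gamma)}$. Consider a polymer of level $j$ whose root is within $2r_j$ of $U$. It is relevant. So is every polymer of level $k\ge j$ that is close to it, because $R_j+3r_j\le2R_k$. Whether it belongs to $\Gamma^*$ is thus determined by the relevant members of $\Gamma$.

By Lemma~\ref{lem:fields}(iii), adding an irrelevant $\gamma$ to $\Gamma$ therefore changes neither the event $U\subset\bigcup\Gamma^*$ nor the values of \eqref{eq:shift} on the sets $\{t_j\}\times B(x_j)$. Lemma~\ref{lem:wick} gives
\[
\mathcal M_{\Gamma\cup\{\gamma\}}(q,\sigma)=(\tr\sigma_\gamma)\,\mathcal M_\Gamma(q,\sigma).
\]
The operators $|\ev(\alpha)\rangle\langle\ev(\alpha')|$ span a dense subspace of the trace class, so this identity holds for all $\sigma$. Pairing $\Gamma$ with $\Gamma\cup\{\gamma\}$ shows that $\mathcal M(q,\sigma)$ does not depend on $\sigma_\gamma$.

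Thus $\mathcal M(q,\sigma)$ depends only on the relevant $\sigma_\gamma$, and it is affine in each of them. By Lemma~\ref{lem:count}(iii), the number of relevant polymers of level $k$ is at most
\begin{equation}\label{eq:deg}
CmR_k^{d+2}\sum_{n<2^{k+1}}e^{Cn}\le me^{C_22^k}.
\end{equation}

\smallskip\noindent\emph{Step 3: complex parameters.}
Fix a square root of $z$, and set
\[
\alpha_\gamma:=\sqrt z\sqrt{C_1|\gamma|},\qquad\sigma^\theta_\gamma:=\theta^{|\gamma|}e^{-\alpha_\gamma^2}\,|\ev(\alpha_\gamma)\rangle\langle\ev(\bar\alpha_\gamma)|,\qquad\theta\in\C.
\]
This operator has trace $\theta^{|\gamma|}$ and trace norm at most $(|\theta|e^{2C_1|z|})^{|\gamma|}$. Let $\varepsilon:=e^{-2C_2-2}$, and suppose that $|\theta|=\theta_0:=\varepsilon e^{-2C_1|z|}$. Splitting real and imaginary parts into positive and negative parts, we can write
\[
\sigma_\gamma^\theta=\varepsilon^{2^{\ell(\gamma)}}\sum_{l=0}^3i^l\sigma_{\gamma,l},\qquad\sigma_{\gamma,l}\ge0,\quad\tr\sigma_{\gamma,l}\le1.
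\]
Substitute $\sigma_\gamma=\frac14\sum_lv_{\ell(\gamma),l}\,\sigma_{\gamma,l}$ in $\Phi$. We get a polynomial in $v$ and the scalar variables $v_{k,l}$. By \eqref{eq:Phi}, it is bounded by $1$ on the unit cube. Its degree in $v$ is at most $m$, and its degree in $v_{k,l}$ is bounded by \eqref{eq:deg}. Evaluating at $v=1/\theta$ and $v_{k,l}=4i^l\varepsilon^{2^k}$, we obtain from \eqref{eq:bern} that
\begin{equation}\label{eq:circle}
|\Phi(1/\theta,\sigma^\theta)|\le\Big(\frac8{\theta_0}\Big)^m\exp\Big(16m\sum_{k\ge0}e^{C_22^k}\varepsilon^{2^{k-1}}\Big)\le\Big(\frac{8e^{16}}{\theta_0}\Big)^m\le e^{C_0(1+|z|)m}.
\end{equation}

\smallskip\noindent\emph{Step 4: the constant term.}
If $U\subset\bigcup\Gamma^*$, then \eqref{eq:shift}, Lemma~\ref{lem:fields}(i) and Lemma~\ref{lem:wick} give $\mathcal M_\Gamma(q,\sigma^\theta)=\ex_z[q]\prod_{\gamma\in\Gamma}\theta^{|\gamma|}$. Hence
\[
\Phi(1/\theta,\sigma^\theta)=\int\ex_z[q]\Big[\sum_{\Gamma:\,U\subset\bigcup\Gamma^*}\theta^{\sum_{\gamma\in\Gamma}|\gamma|-|U|}\prod_{\gamma\notin\Gamma}(1-\theta^{|\gamma|})\Big]K(dq).
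\]
Every exponent $\sum_{\gamma\in\Gamma}|\gamma|-|U|$ is nonnegative. It is zero exactly when $\Gamma=\Gamma^*$ is a partition of $U$, and Lemma~\ref{lem:count}(i) provides exactly one such $\Gamma$. So $\Phi(1/\theta,\sigma^\theta)$ is a polynomial in $\theta$ with constant term $\int\ex_z[q]\,K(dq)$. Averaging over the circle $|\theta|=\theta_0$ and using \eqref{eq:circle} completes the proof.
\end{proof}

\subsection{Series for the diffusion matrices}\label{sec:series}

We use the following identity. Let $\Pi$ be an orthogonal projection on a Hilbert space, let $\Pi e=0$, and let $\bb$ be self-adjoint with $\|\bb\|\le\beta$. Then
\begin{equation}\label{eq:neumann}
\min_{F=\Pi F}\ip{e+F}{c(I-\bb)(e+F)}=c\Big(\|e\|^2-\sum_{m\ge1}\ip e{\bb(\Pi\bb)^{m-1}e}\Big).
\end{equation}
Indeed, the minimizer solves $F=\Pi\bb(e+F)$, and the minimum equals $\ip e{c(I-\bb)(e+F)}$.

\begin{proof}[Proof of Lemma~\ref{lem:series}]
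We treat the two matrices together. Let $N$ be Poisson with mean $\rho L^d$. In the bulk case take $n=N$ and $e=L^{-d/2}(p,\dots,p)\in\R^{dn}$. In the tagged case take $n=N+1$ and $e=(p,0,\dots,0)$. Let $\bb(\xi,\eta)$ have the blocks $b(\sum_l\delta_{\xi^l}+\eta,\xi^i)$, and write $\bb_0:=\bb(\cdot,0)$. Let $\Pi$ be the projection onto gradients in $L^2(\T^n;\C^{dn})$, with the uniform probability measure. Define
\[
S_m^L(\rho):=\ex\,\ip e{\bb_0(\Pi\bb_0)^{m-1}e},
\]
where the expectation is over $N$. Let $\mathcal A_L(\rho)$ be the expectation of the minimum in \eqref{eq:neumann} for $\bb_0$. We have $\ex|e|^2=\rho$ in the bulk case and $|e|=1$ in the tagged case.

\smallskip\noindent\emph{Step 1: $S^L_m\in\cE_m(C)$ when $L\ge L_0(m)$.}
For $\tau>0$, let $\cT$ be space-time convolution with the kernel
\[
-\ind\{s\ge\tau\}\,\nabla^2_\xi\prod_{l=1}^n\mathsf p_s(\xi^l).
\]
Its symbol at frequencies $(\omega,\mathbf k)$ is $\mathbf k\mathbf k^{\!\top}e^{-\tau(i\omega+|\mathbf k|^2)}/(i\omega+|\mathbf k|^2)$, and is zero if $\mathbf k=0$. So $\cT$ is a contraction, also after restriction to $[0,T]$. With $\bb=\bb(\xi,\eta_t)$, define
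\[
Y(s,z):=e^{-sL^d}\sum_{N\ge0}\frac{(sL^d)^N}{N!}\,\ex_z\ip e{\bb(\cT\bb)^{m-1}e}.
\]
By Lemma~\ref{lem:chain} and Proposition~\ref{prop:mult}, each expectation here is at most $|e|^2e^{C_0(1+|z|)m}$ in modulus. Thus $Y$ is entire in $(s,z)$, and
\begin{equation}\label{eq:Y}
|Y(s,z)|\le e^{C_0(1+|z|)m}\qquad\text{for }s\in[0,1],\ z\in\C.
\end{equation}

We need a complex intensity in the first argument rather than the second. Expand $Y(\rho,0)$ as a sum over the block labels $i_1,\dots,i_m$. A particle whose label is not among these enters only through undifferentiated heat kernels. It is therefore a stationary Brownian particle, like those of $\eta$. Now color each untagged particle red with probability $s/\rho$, where $0<s<\rho$, and keep only the terms in which all untagged labels $i_j$ are red. The red particles and the remaining ones are independent Poisson processes with intensities $s$ and $\rho-s$. So the result is $Y(s,\rho-s)$. On the other hand, averaging over the colors multiplies each term by $(s/\rho)^j$, where $j\le m$ is its number of distinct untagged labels.

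Hence $\partial_s^{m+1}[Y(s,z-s)]$ vanishes for real $0<s<z$, and therefore for all complex $s,z$. Apply \eqref{eq:bern} to the polynomial $s\mapsto Y(s,z-s)$, at the point $s=z$. With \eqref{eq:Y}, this gives
\[
|Y(z,0)|\le(4+4|z|)^me^{C_0(2+|z|)m}\le e^{C(1+|z|)m}.
\]

It remains to remove $T$ and $\tau$. In $Y(\rho,0)$ the coefficient $\bb_0$ does not depend on time, and the intermediate times lie between $t_1$ and $t_m$. By Plancherel's theorem, the pairing is therefore the average of $\ip e{\bb_0(\Pi_{\omega,\tau}\bb_0)^{m-1}e}$ over $\omega$ against the Fej\'er kernel of width $1/T$. Here $\Pi_{\omega,\tau}$ is the spatial multiplier given by the symbol above. It converges strongly to $\Pi$ as $\omega\to0$ and $\tau\to0$. So $Y(\rho,0)\to S_m^L(\rho)$ as $T\to\infty$ and then $\tau\to0$, and $S_m^L\in\cE_m(C)$.

\smallskip\noindent\emph{Step 2: the bulk limit.}
Take $U=\square_l$ and $L=3^l+2$, and identify $\T$ with the centered cube of side $L$. For $x\in U$, the matrix $a(\mu,x)$ is the same on the torus as in $\R^d$. Test functions in \eqref{eq:dir} are admissible on the torus, and so
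\[
\mathcal A_L(\rho)/\rho\le p\cdot\bar a(U,\rho)p+\Lambda(1-|U|/L^d).
\]
Conversely, the minimizers on $\T^N$ are gradients of unique functions with mean zero. By uniqueness, these functions are symmetric and invariant under a common translation of all particles. Together they define a function $\phi$ of the configuration on $\T$, and $f:=\int_Up\cdot x\,d\mu+\phi$ belongs to $\mathcal H^1(U)$. Translation invariance and \eqref{eq:neu} give, for every $p'\in\R^d$,
\[
p'\cdot\bar a_*(U,\rho)^{-1}p'\ge2p'\cdot p-\mathcal A_L(\rho)/\rho.
\]
The choice $p'=\bar a_*(U,\rho)p$ yields $\mathcal A_L(\rho)/\rho\ge p\cdot\bar a_*(U,\rho)p$. By \eqref{eq:GGM} and \eqref{eq:neumann},
\[
p\cdot\bar a(\rho)p=\lim_{l\to\infty}c\Big(1-\sum_{m\ge1}S_m^L(\rho)/\rho\Big).
\]
We have $|S^L_m(\rho)/\rho|\le\beta^m$. In particular, the entire extension of $S_m^L$ vanishes at zero. The maximum principle then shows that $S_m^L(\rho)/\rho$ lies in $\cE_m(C_3)$ for a suitable $C_3\ge C_0$. Along a diagonal subsequence, these functions converge for every $m$ to limits $S_m$ satisfying \eqref{eq:Sm}. Dominated convergence gives the required series.

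\smallskip\noindent\emph{Step 3: the tagged limit.}
Let $\mathcal V$ be the Hilbert space of pairs $(F_0(\mu),F(\mu,x))$ with squared norm $\ex_\rho[|F_0|^2+\int|F|^2d\mu]$. Formula \eqref{eq:self} is the instance of \eqref{eq:neumann} in which $e=(p,0)$ and $\Pi$ projects onto the closure of the fields $(\nabla_0f,\nabla f)$. The torus problem is translation invariant. In coordinates centered at the tagged particle, it becomes the same problem with $\mu$ Poisson on $\T$. Denote its space and operators by $\mathcal V_L$, $\Pi_L$ and $\bb_L$.

Identify $\mathcal V_L$ with the fields in $\mathcal V$ that depend only on the centered cube of side $L$ and vanish at points outside it. Extend $\Pi_L$ and $\bb_L$ by zero on the orthogonal complement. The spaces $\mathcal V_L$ increase and have dense union. On each of them, $\bb_{L'}=\bb$ for all large $L'$. So $\bb_L\to\bb$ strongly.

The Mecke formula and the Wiener--It\^o expansion \cite{LP} identify $\mathcal V$ with an orthogonal sum, over $j\ge0$, of spaces of permutation-equivariant $L^2$ functions on $(\R^d)^j$ with $j+1$ vector components. The map $f\mapsto(\nabla_0f,\nabla f)$ sends the $j$-th chaos kernel $f_j$ to
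\[
\Big(-\sum_i\nabla_if_j,\ \nabla_1f_j,\dots,\nabla_jf_j\Big).
\]
Our test functions are, up to constants, the finite chaos sums with smooth, compactly supported kernels (see \cite[Lemma 3.5]{RS}). Thus $\Pi$ is zero in degree $0$. In degree $j\ge1$ it is the Fourier multiplier that projects onto $(-\sum_i\mathbf k_i,\mathbf k_1,\dots,\mathbf k_j)$.

The same description holds for $\Pi_L$, with Fourier series. The symbol is bounded, and continuous away from the origin. So the matrix elements of $\Pi_L$ between smooth, compactly supported kernels are Riemann sums that converge to those of $\Pi$. Orthogonal projections that converge weakly to an orthogonal projection converge strongly. Therefore $S_m^L(\rho)\to S_m(\rho):=\ip e{\bb(\Pi\bb)^{m-1}e}$, and Step 1 gives \eqref{eq:Sm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seriesdyn}]
Write $b$ for the field $b(\eta_t,x)$. The equation in \eqref{eq:dyn} says that $\nabla\phi_\lambda=\cT_\lambda b(p+\nabla\phi_\lambda)$. Here $\cT_\lambda$ acts on square-integrable stationary fields, through the spectral resolution of the space-time shifts, with symbol
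\[
\vartheta c\,\mathbf k\mathbf k^{\!\top}/(\lambda+i\omega+\vartheta c|\mathbf k|^2).
\]
It is a contraction, and it converges strongly as $\lambda\downarrow0$. Since $\ex_\rho\nabla\phi_\lambda=0$, the stated series holds with
\[
S_m(\rho):=\lim_{\lambda\downarrow0}\ex_\rho\big[p'\cdot b(\cT_\lambda b)^{m-1}p\big],\qquad|S_m(\rho)|\le\beta^m.
\]

As $\tau\downarrow0$, $\cT_\lambda$ is the strong limit of the contractions $\cT_{\lambda,\tau}$ given by convolution with the integrable kernels $-\vartheta c\ind\{s\ge\tau\}e^{-\lambda s}\nabla^2\mathsf p_{\vartheta cs}(x)$. Let $\cT$ be convolution on $[0,T]\times\T$ with the periodization of this kernel. By Lemma~\ref{lem:chain} with $n=1$ and Proposition~\ref{prop:mult}, the function $\rho\mapsto\ex_\rho\ip{p'}{b(\cT b)^{m-1}p}$ lies in $\cE_m(C_0)$.

Unfold the periodization. This function becomes an absolutely convergent integral, over $m-1$ space-time increments, of an $m$-point moment of $b$ on the torus, with the extra weight $(1-(t_m-t_1)/T)_+$. Couple the two particle systems by projecting onto $\T$ the particles of $\R^d$ that start in the centered cube of side $L$. For fixed points $(t_j,x_j)$, the systems agree on every $\{t_j\}\times B(x_j)$ with probability tending to $1$ as $L\to\infty$. Letting $L\to\infty$ and $T\to\infty$ therefore gives $\ex_\rho[p'\cdot b(\cT_{\lambda,\tau}b)^{m-1}p]$. Finally let $\tau\downarrow0$ and $\lambda\downarrow0$. Since $\cE_m(C_0)$ is closed under pointwise limits, it contains $S_m$.
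\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bulk}, \ref{thm:self} and~\ref{thm:dyn}]
Let $(S_m)$ be any sequence satisfying \eqref{eq:Sm}. Fix $\rho_0\ge0$, and put $R:=\rho_0+1$. In the slit disc $\{|z|<R\}\setminus[0,R]$, let $\nu(z)$ be the harmonic measure of the outer circle seen from $z$. The entire function $S_m$ is bounded by $\beta^m$ on the slit and by $e^{C_3(1+R)m}$ on the circle. The two-constants theorem \cite[Section 4.3]{Ran} gives
\[
|S_m(z)|\le\beta^{m(1-\nu(z))}e^{C_3(1+R)m\,\nu(z)}.
\]
Every point of the slit, including its tip, is regular for the Dirichlet problem. So $\nu(z)\to0$ as $z\to\rho_0$. Hence $|S_m(z)|\le\beta^{m/2}$, for all $m$, on a disc around $\rho_0$ whose radius depends only on $d$, $\Lambda$ and $\rho_0$.

Let $\mathcal O$ be the union of these discs. Then $\sum_mS_m$ converges uniformly on $\mathcal O$ to a holomorphic function. Theorems~\ref{thm:bulk} and~\ref{thm:self} follow from Lemma~\ref{lem:series} and polarization, and Theorem~\ref{thm:dyn} follows from Lemma~\ref{lem:seriesdyn}.
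\end{proof}

\end{document}
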